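\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Excitation function of elastic $pp$ and $p\bar p$ scattering\\ from an analytic and crossing symmetric\\ Bialas-Bzdak model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real extended Bialas-Bzdak (ReBB) model is unitary at each energy, but its energy dependence is fitted without regard to analyticity or crossing. We impose both at fixed impact parameter and solve the resulting nonlinear problem, for energy dependent phase parameters $|\alpha^{pp}|,|\alpha^{p\bar p}|<1/2$. Any ReBB amplitude given at one energy has exactly one continuation to all energies, in both channels, that keeps the ReBB phase relation. The excitation function of the shadow profile is thus derived, and the fitted energy slopes of the radii are eliminated. The profile grows logistically in $\ln s$ at the rate $2(\alpha^{pp}+\alpha^{p\bar p})/\pi$, with corrections that we bound explicitly. Hollowness cannot set in with increasing energy, in the Gaussian or in the L\'evy version of the model, and an Odderon phase forces the $pp$ and $p\bar p$ shadows to differ. For constant $\alpha^{pp}=\alpha^{p\bar p}$, the central values of the 7 TeV fit alone imply $106.8\le\sigma_{tot}\le109.1$ mb at 13 TeV.
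\end{abstract}

\section{Introduction}

Bialas and Bzdak (BB) computed the probability of an inelastic $pp$ collision at impact parameter $b$ from a quark-diquark picture of the proton~\cite{BB}. Their elastic amplitude had no real part. Nemes, Cs\"org\H{o} and Csan\'ad supplied one, consistently with unitarity, by giving the $S$-matrix element a phase equal to $\alpha$ times this probability~\cite{NCC}. They fitted this ReBB model energy by energy. Its excitation function was obtained by interpolating $\alpha$ and three radii linearly in $\ln s$, with eight parameters.

Cs\"org\H{o} and Szanyi included $p\bar p$ scattering, with the same radii and a different $\alpha$. With ten parameters they described the dip region from 0.546 to 8 TeV and found an Odderon signal~\cite{CS,SC}, but the fit at 13 TeV failed. A L\'evy generalization (LBB) with the same phase relation was then proposed~\cite{LBB}, partly to accommodate the hollowness reported at that energy~\cite{CPS}.

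In all these versions the real part and the growth of the proton are adjusted independently, although analyticity ties them together. The reconstruction of a phase from a modulus that is known at all energies is classical~\cite{BF}, and so are its local approximations~\cite{BKS}. Recent analyses combine analyticity with a scaling hypothesis~\cite{scaling}. Logistic equations for the elastic amplitude have also been studied, as a reformulation of unitarization schemes~\cite{Cudell}, as a model of saturation~\cite{BD}, and on the basis of Regge field theory~\cite{Kohara}.

Here we show that the ReBB model needs no such input. Together with analyticity and crossing, its phase relation is already an evolution equation, and that equation can be solved. Mathematically it is a nonlinear Riemann-Hilbert problem. The contraction and comparison techniques used below are standard in that subject~\cite{Wegert}. We give the arguments in full, since our boundary condition may jump at zero and at infinite energy.

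The manuscript is organized as follows. Section~\ref{sec:model} proves existence and uniqueness of the analytic ReBB amplitude. Section~\ref{sec:solution} gives its explicit form with error bounds. Section~\ref{sec:disc} treats hollowness, the Odderon and the fitted radii, and Section~\ref{sec:extra} contains the extrapolation to higher energies. No new fit is performed: all numbers follow by elementary arithmetic from published values.

\section{The analytic real extended Bialas-Bzdak model}
\label{sec:model}

\subsection{Unitarity, analyticity and crossing in impact parameter space}

We write $t_{el}=i(1-S)$ and $S=e^{-\Omega}$. With $t=-\Delta^2$, the observables are
\begin{equation}
T=\int d^2b\,e^{i\vec\Delta\cdot\vec b}\,t_{el},\quad
\frac{d\sigma}{dt}=\frac{|T|^2}{4\pi},\quad
\sigma_{tot}=2\im T\big|_{t=0},\quad
\rho=\frac{\re T}{\im T}\Big|_{t=0}.
\label{obs}
\end{equation}
The shadow profile is $A=1-|S|^2$. The ReBB and LBB models set
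\begin{equation}
S^{pp}=\sqrt{1-A}\;e^{i\alpha(s)A},\qquad
S^{p\bar p}=\sqrt{1-\bar A}\;e^{i\bar\alpha(s)\bar A},
\label{law}
\end{equation}
where a bar refers to $p\bar p$. We assume that $\alpha$ and $\bar\alpha$ are Lipschitz functions of $\ln s$, with
\begin{equation}
|\alpha|,\ |\bar\alpha|\le k/2,\qquad k<1 .
\end{equation}
The value fitted at 7 TeV is $\alpha=0.12$~\cite{NCC}.

Choose a reference energy $\sqrt{s_0}$ and put $\nu=s/s_0$, $y=\ln|\nu|$. We use high energy kinematics, in which masses are neglected and crossing acts as $\nu\to-\nu$. At each $b$ we require a function $S(\nu)\not\equiv0$ with the following properties.
\begin{enumerate}
\item[(i)] $S$ is analytic and $|S|\le1$ for $\im\nu>0$.
\item[(ii)] Its boundary values are $S^{pp}(\nu s_0)$ for $\nu>0$ and $[S^{p\bar p}(|\nu|s_0)]^*$ for $\nu<0$.
\item[(iii)] These boundary values obey Eq.~(\ref{law}) almost everywhere.
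\end{enumerate}
We call such an $S$ \emph{admissible}. Condition (i) is the usual expression of causality and unitarity at fixed impact parameter (see e.g.~\cite{CEMZ}). Conditions (i) and (ii) are the physical assumptions that we add to the model. With
\begin{equation}
a(\nu)=\alpha(\nu s_0)\quad(\nu>0),\qquad a(\nu)=-\bar\alpha(|\nu|s_0)\quad(\nu<0),
\end{equation}
conditions (ii) and (iii) read $S=\sqrt{1-A}\,e^{iaA}$ on the whole real axis.

We use standard facts on the Hardy spaces $H^p$ of the disk~\cite{Garnett}, carried to the half-plane so that the center goes to $\nu=i$. Averages $\langle\cdot\rangle$ and the $L^2$ norm $\|\cdot\|$ refer to the probability measure $d\nu/[\pi(1+\nu^2)]$. For real $v\in L^2$ define
\begin{equation}
\Hil v(\nu)=\frac1\pi\,{\rm P}\!\!\int d\nu'\,v(\nu')\left[\frac1{\nu-\nu'}+\frac{\nu'}{1+\nu'^2}\right].
\end{equation}
Then $\Hil v-iv$ is the boundary value of the unique $H^2$ function with imaginary part $-v$ whose real part vanishes at $\nu=i$, and $\|\Hil v\|\le\|v\|$.

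\subsection{Construction and uniqueness of the amplitude}

\paragraph{Reduction to an integral equation.}
The boundary values of an admissible $S$ lie in the convex sector $|\arg S|\le k/2$. By the Poisson formula so do its interior values. The harmonic function $\re S$ is then non-negative and not identically zero, hence positive. So $S$ has no zeros, and the ambiguity that usually affects phase reconstruction is absent.

The function $\Omega=-\ln S=u-iv$ has bounded imaginary part, so it belongs to $H^2$. On the real axis $A=f(u)$ and $v=af(u)$, where $f(u)=1-e^{-2u}$. Therefore
\begin{equation}
u=c+\Hil\,[a f(u)],\qquad c=\re\Omega(i)\ge0 .
\label{fix}
\end{equation}
Conversely, every solution $u\ge0$ of Eq.~(\ref{fix}) defines an admissible $S$.

\paragraph{Existence and stability.}
Set $f(u)=0$ for $u<0$. Since $f$ has Lipschitz constant 2, the right-hand side of Eq.~(\ref{fix}) is a contraction of $L^2$ with constant $k$. For each $c$ there is thus exactly one solution $u_c$, obtained by iteration. For $c=0$ it vanishes. If $\tilde u=\tilde c+\Hil[af(\tilde u)+r]$, subtraction of the two equations gives
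\begin{equation}
\|\tilde u-u_c\|\le\frac{|\tilde c-c|+\|r\|}{1-k}.
\label{stab}
\end{equation}

\paragraph{Regularity.}
Apply Eq.~(\ref{stab}) to $\tilde u(\nu)=u_c(e^\zeta\nu)$. In this case
\[
r=[a(e^\zeta\nu)-a(\nu)]f(\tilde u)=O(\zeta),\qquad \tilde c=\re\Omega(ie^\zeta).
\]
As the harmonic function $v$ is bounded by $k/2$, we have $|\Omega'|=|\nabla v|\le{\rm const}/\im\nu$, so $\tilde c-c=O(\zeta)$. Both estimates are uniform in $c$.

It follows that $\partial_yu_c$ is bounded in $L^2$ on every compact interval of $y$, on either half-axis, uniformly in $c$. By the Cauchy-Schwarz inequality the $u_c$ are H\"older continuous there, with exponent $1/2$ and a common constant. In particular, the value of $u_c$ at a single energy is well defined.

\paragraph{Ordering.}
Let $\Omega_1,\Omega_2$ correspond to $c_1>c_2\ge0$. On the real axis
\begin{equation}
\Omega_1-\Omega_2=(u_1-u_2)(1-i\tan\theta),\qquad
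\tan\theta=a\,\frac{f(u_1)-f(u_2)}{u_1-u_2},
\end{equation}
where the quotient is read as the right derivative of $f$ if $u_1=u_2$. Hence $|\theta|\le\arctan k<\pi/4$.

Let $E=\exp(\Hil\theta-i\theta)$, continued to the half-plane. The argument of $E^{-2}$ is bounded by $2\arctan k<\pi/2$, so $|E|^{-2}\le{\rm const}\cdot\re E^{-2}$. This harmonic majorant shows that $1/E\in H^2$. Thus $(\Omega_1-\Omega_2)/E$ lies in $H^1$ and has real boundary values, so it is a real constant. Evaluating the constant at $\nu=i$, where $E=e^{-i\langle\theta\rangle}$, we obtain
\begin{equation}
u_1-u_2=(c_1-c_2)\,\frac{\cos\theta}{\cos\langle\theta\rangle}\;e^{\Hil\theta}
\label{order}
\end{equation}
almost everywhere. The choice $c_2=0$ shows that $u_c\ge0$. Every $c\ge0$ therefore gives an admissible amplitude.

Since $u_1,u_2\ge0$, we may now write
\[
\tan\theta=2a\int_0^1dx\,e^{-2[xu_1+(1-x)u_2]} .
\]
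So $\theta$ is bounded and locally H\"older continuous, uniformly in $c_1$ and $c_2$. Its transform $\Hil\theta$ is then continuous and locally bounded for $\nu\ne0$, again uniformly. Consequently Eq.~(\ref{order}) holds at every real $\nu\neq0$, and
\begin{equation}
\frac{c_1-c_2}{K(\nu)}\le u_1(\nu)-u_2(\nu)\le K(\nu)\,(c_1-c_2),
\label{bilip}
\end{equation}
with $K$ independent of $c_1,c_2$. At each energy, $c\mapsto u_c(\nu)$ is thus an increasing bijection of $[0,\infty)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every profile $0\le A_0(b)<1$ there is exactly one admissible $S(\nu,b)$ with $A(s_0,b)=A_0(b)$. At any energy, $A(s,b)$ and $\bar A(s,b)$ are continuous and strictly increasing functions of $A_0(b)$, and they depend on $b$ in no other way.}
\medskip

We define the analytic ReBB model by taking for $A_0$ the BB profile with radii $R_q,R_d,R_{qd}$ at $s_0$. It coincides with the ReBB model at $s_0$, so a fit made at that energy carries over unchanged. The three energy slopes of the radii are no longer needed.

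The amplitude is also analytic at fixed $t\le0$. By Eq.~(\ref{stab}) the $H^2$ norm of $\Omega$ is $O(c)$, so $|1-S|\le|\Omega|=O(c)$ on compact subsets of the half-plane. By Eq.~(\ref{bilip}), $c(b)=O(A_0(b))$ at large $b$. The integral in Eq.~(\ref{obs}) therefore converges locally uniformly in $\nu$.

In nature Eq.~(\ref{law}) can hold at best in a window $s_1<s<s_2$. Suppose that the true $\Omega$ lies in $H^2$, and that its phase departs from Eq.~(\ref{law}) only outside this window, by at most $r_0$. Then Eq.~(\ref{stab}), with the true value of $c$, gives
\begin{equation}
\|u_{\rm true}-u_c\|\le\frac{r_0}{1-k}\left[\frac2\pi\left(\frac{s_1}{s_0}+\frac{s_0}{s_2}\right)\right]^{1/2}.
\end{equation}
The norm is concentrated within a few units of $y=0$. In this sense the influence of thresholds, and of $\alpha$ at remote energies, is power suppressed.

\section{Solution method and results}
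\label{sec:solution}

The solution is simplest in terms of the variable
\begin{equation}
\ell=\ln\frac{A}{1-A}=\ln(e^{2u}-1).
\end{equation}
From now on $0<A_0<1$.

\subsection{Energy dependent phase parameters}

Consider $X=2\Omega+\ln(1-S^2)$, which satisfies $e^X=S^{-2}-1$. It is analytic in the half-plane and $|\im X|\le k+\pi/2<\pi$. On the real axis
\begin{equation}
e^X=\frac{Z^*}{1-A},\qquad Z=e^{ipA}-1+A,\qquad p=2a .
\end{equation}
The useful fact is that $\varphi=\arg Z$ hardly depends on $A$. Take $p\ge0$, the other sign following by conjugation, and put $x=pA\le p$. Then $\re Z\ge A-x^2/2>0$, and
\begin{align}
\im(Ze^{-ip})&=(1-A)\sin p-\sin[(1-A)p]\le0,\\
\im[Z(1-ip)]&=\sin x-x+p(1-\cos x)\ge\sin x-x\cos x\ge0 .
\end{align}
The first inequality is the concavity of the sine. Hence $\arctan p\le\varphi\le p$, which gives $|\varphi-2a|\le k^3/3$. Moreover
\begin{equation}
A^2\le|Z|^2=A^2+2(1-A)(1-\cos x)\le A^2(1+k^2),
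\end{equation}
so $0\le\re X-\ell\le k^2/2$.

Since $X\in H^2$, we have $X=\ln g+\Hil\varphi-i\varphi$ with a constant $g>0$. Splitting $\varphi=2a+(\varphi-2a)$ yields the following representation.

\medskip\noindent\textbf{Result 2.} \emph{Let $E_0=\exp(2\Hil a-2ia)$. Every admissible amplitude with $0<A_0<1$ has the form}
\begin{equation}
S(\nu,b)=\left[1+g(b)\,E_0(\nu)\,e^{\eta(\nu,b)}\right]^{-1/2},\qquad
|\im\eta|\le\frac{k^3}{3},\quad\|\re\eta\|\le\frac{k^3}{3},
\label{rep}
\end{equation}
\emph{and $0\le\ln|gE_0e^\eta|-\ell\le k^2/2$. These bounds are uniform in $b$.}
\medskip

Here $E_0$ is the Omn\`es function~\cite{Omnes} of the phase $-2a$. For $k=0.24$ the bound on $\eta$ is below $0.005$. Dropping $\eta$ preserves (i) and (ii) exactly, because $\re E_0>0$, and changes only the phase relation (iii), at third order in $k$. For constant $\alpha,\bar\alpha$ one has $2\Hil a=\kappa y$, and this approximation becomes
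\begin{equation}
t_{el}^{pp}\simeq i\left\{1-\left[1+g(b)\left(\frac{s}{s_0}\right)^{\kappa}e^{-2i\alpha}\right]^{-1/2}\right\},
\qquad\kappa=\frac{2(\alpha+\bar\alpha)}{\pi}.
\label{closed}
\end{equation}
For $p\bar p$ the factor $e^{-2i\alpha}$ is replaced by $e^{-2i\bar\alpha}$. Matching the shadow profile at $s_0$ gives
\begin{equation}
g(b)=\sqrt{[1-A_0(b)]^{-2}-\sin^22\alpha}-\cos2\alpha .
\end{equation}
A single Fourier-Bessel transform then gives $d\sigma/dt$ at any energy.

Eq.~(\ref{closed}) has the form of the unitarization schemes $S=(1-i\chi/\gamma)^{-\gamma}$ of Ref.~\cite{Cudell}, where $\gamma$ and the Born term $\chi$ are free. The ReBB phase selects $\gamma=1/2$, forces $\chi$ to factorize in $s$ and $b$, and fixes its intercept.

\subsection{Constant phase parameters}

For constants $0<\alpha,\bar\alpha<1/2$ the exact solution is a conformal map. Let $\Phi$ map the upper half-plane onto
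\begin{equation}
\mathcal D=\{u-iv:\ u>0,\ -\bar\alpha f(u)<v<\alpha f(u)\},
\end{equation}
with $\Phi(0)=0$ and $\Phi(\infty)=\infty$. It takes the positive half-axis onto the arc $v=\alpha f$ and the negative one onto $v=-\bar\alpha f$. Hence
\begin{equation}
\Omega(\nu,b)=\Phi\big(\nu/\nu_0(b)\big)
\label{conf}
\end{equation}
is admissible for every $\nu_0>0$. Varying $\nu_0$ produces every $A_0\in(0,1)$, so by Result~1 these are all the solutions.

We now bound the growth rate pointwise. The function $h=\pi-\arg\Phi^{-1}$ is harmonic in $\mathcal D$. It equals $\pi$ on the $pp$ arc and $0$ on the $p\bar p$ arc, and extends smoothly across these analytic arcs. The Cauchy-Riemann equations read $y_u=h_v$ and $y_v=-h_u$, and along the $pp$ arc $h_u+\alpha f'h_v=0$. There $dy/du=h_v(1+\alpha^2f'^2)$. With $\tau=e^{-2u}$ and $d\ell/du=2/f$ we get
\begin{equation}
\frac{\partial\ell}{\partial y}=\frac{2}{f\,h_v\,(1+4\alpha^2\tau^2)} .
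\label{rate}
\end{equation}

To estimate $h_v$, put $\xi=v/f(u)\in[-\bar\alpha,\alpha]$. For any smooth $F(\xi)$,
\begin{equation}
f^2\,\nabla^2F=(1+4\xi^2\tau^2)F''+4\xi\tau(1+\tau)F' .
\end{equation}
If $F'=1$, the right-hand side has the sign of $\xi$. If $F'=1/(1+4\xi^2)$, it equals
\[
-\,\frac{4\xi(1-\tau)(2+\tau-4\xi^2\tau)}{(1+4\xi^2)^2}
\]
and has the opposite sign. Define two $C^2$ functions by $F_\pm(-\bar\alpha)=0$ and
\begin{equation}
F_-'=\frac1{1+4\min(\xi,0)^2},\qquad F_+'=\frac1{1+4\max(\xi,0)^2}.
\end{equation}
Then $F_-$ is subharmonic and $F_+$ is superharmonic in $\mathcal D$.

The functions $\pi F_\pm(\xi)/F_\pm(\alpha)$ are bounded and agree with $h$ on the boundary, except at the points $0$ and $\infty$. The maximum principle for bounded functions allows finitely many exceptional points, so
\[
\frac{\pi F_-(\xi)}{F_-(\alpha)}\le h\le\frac{\pi F_+(\xi)}{F_+(\alpha)} .
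\]
All three functions coincide on the $pp$ arc, and $\mathcal D$ lies on the side of smaller $v$. Comparing $v$ derivatives on the arc gives
\begin{equation}
\frac{\pi}{(1+4\alpha^2)F_+(\alpha)}\le f\,h_v\le\frac{\pi}{F_-(\alpha)},
\end{equation}
where $2F_-(\alpha)=2\alpha+\arctan2\bar\alpha$ and $2F_+(\alpha)=2\bar\alpha+\arctan2\alpha$. We insert this in Eq.~(\ref{rate}) and use $0<\tau<1$.

\medskip\noindent\textbf{Result 3.} \emph{For constants $0<\alpha,\bar\alpha<1/2$, at all energies and impact parameters,}
\begin{equation}
\kappa_-\,A(1-A)\le\frac{\partial A}{\partial\ln s}\le\kappa_+\,A(1-A),
\label{logistic}
\end{equation}
\begin{equation}
\kappa_-=\frac{2\alpha+\arctan2\bar\alpha}{\pi(1+4\alpha^2)},\qquad
\kappa_+=\frac{(1+4\alpha^2)(2\bar\alpha+\arctan2\alpha)}{\pi}.
\end{equation}

For $\alpha=\bar\alpha=0.12$ the rate lies between $0.143$ and $0.161$, while $\kappa=0.153$. The parameter that was introduced to fill the diffractive minimum therefore also sets the rate at which the proton darkens.

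\section{Discussion}
\label{sec:disc}

\subsection{Shadow profiles and hollowness}

By Result~1, the sign of $A(s,b_1)-A(s,b_2)$ does not depend on the energy or on the channel. A profile that decreases with $b$ at one energy does so at all energies. A transition from a centrally peaked profile to a hollow one is therefore impossible under (i)--(iii).

No property of the Gaussian shape was used, so the conclusion covers the LBB model~\cite{LBB} and any other choice of constituent distributions. If hollowness does set in at the LHC, an analytic description must depart from the phase relation~(\ref{law}). Changing the geometry is not enough.

\subsection{The shadow of the Odderon}

Refs.~\cite{CS,SC} take $\bar A=A$ and $\bar\alpha\ne\alpha$. We show that this cannot hold exactly at all energies.

Suppose that $\bar A=A$ at two impact parameters, labeled 1 and 2, with $A_1>A_2>0$. At each of them the $H^2$ function $\Omega(\nu)-[\Omega(-\nu^*)]^*$ has zero real part on the boundary, so it is constant. This means that $(\alpha-\bar\alpha)A_j$ is independent of energy.

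If $\alpha\not\equiv\bar\alpha$, the two constants are nonzero, and $A_2=mA_1$ with a constant $0<m<1$. Then $v_2=mv_1$, and Eq.~(\ref{fix}) shows that
\[
2(u_2-mu_1)=m\ln(1-A_1)-\ln(1-mA_1)
\]
is constant. The right-hand side is strictly decreasing in $A_1$, so $A_1$ is constant. Hence $\Omega_1$ and $a$ are constant, that is, $\bar\alpha=-\alpha$.

Conversely, if $\alpha\equiv\bar\alpha$, then $u_c(-\nu)$ also solves Eq.~(\ref{fix}), and uniqueness gives $\bar A=A$. For positive phase parameters, therefore, \emph{the two shadow profiles coincide at all energies if and only if there is no Odderon.}

For constant parameters the size of the effect at large $b$ is explicit. At the origin $\mathcal D$ has a corner between analytic arcs, with opening angle
\begin{equation}
\pi\epsilon=\arctan2\alpha+\arctan2\bar\alpha .
\end{equation}
At such a corner $\Phi(\nu)/\nu^\epsilon$ tends to a nonzero constant $C$ (Ref.~\cite{Pomm}, Theorem~3.9). Since $A\simeq2\re\Omega$ for small $\Omega$,
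\begin{equation}
A\sim\frac{2|C|\,(\nu/\nu_0)^\epsilon}{\sqrt{1+4\alpha^2}},\qquad
\frac{\bar A}{A}\to\sqrt{\frac{1+4\alpha^2}{1+4\bar\alpha^2}}
\qquad(\nu/\nu_0\to0).
\label{tail}
\end{equation}
For $\alpha=0.12$ and $\bar\alpha=0.20$ the limit is $0.955$. This does not contradict the evidence for an Odderon in Refs.~\cite{CS,SC}. It supplies a crossing-odd absorption that is missing there, without a new parameter.

\subsection{Comparison with the fitted radii}

For the mass ratio $1/2$ and the normalization of Ref.~\cite{NCC}, the binary collision probabilities, averaged over the constituent positions, are
\begin{equation}
P_j=\frac{2n_jR_q^2}{W_j}\,e^{-b^2/W_j},\qquad n_{qq}=1,\quad n_{qd}=n_{dq}=2,\quad n_{dd}=4,
\end{equation}
\[
W_{qq}=2R_q^2+\tfrac85R_{qd}^2,\quad
W_{qd}=W_{dq}=R_q^2+R_d^2+R_{qd}^2,\quad
W_{dd}=2R_d^2+\tfrac25R_{qd}^2 .
\]
As $A$ is the probability of at least one collision, $\max_jP_j\le A\le\sum_jP_j$. For the fitted radii this gives $\ln A=-b^2/W_{dd}+O(1)$. The fitted $W_{dd}$ grows with energy, so $A(s,b)/A(s_0,b)$ is unbounded in $b$ for $s>s_0$. This contradicts Eq.~(\ref{bilip}). The logarithmic excitation function of Ref.~\cite{NCC} is therefore not admissible, for any $\alpha(s),\bar\alpha(s)$ in our class.

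It is nevertheless close to Eq.~(\ref{logistic}) at the edge of the proton. The following is only an estimate, since it neglects the correlations among the four binary collisions:
\begin{equation}
1-A\approx\prod_j(1-P_j),\qquad
\frac{\partial\ell}{\partial y}\approx\frac1A\sum_j\frac{P_j}{1-P_j}\,\frac{\partial\ln P_j}{\partial y}.
\label{est}
\end{equation}
We take from Ref.~\cite{NCC} the 7 TeV radii $(R_q,R_d,R_{qd})=(0.45,0.94,0.33)$ fm and their slopes in $\ln s$, $(0.017,0.019,0.0019)$ fm. The outcome is shown in Table~\ref{tab:rate}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$b$ [fm] & 0 & 0.5 & 1.0 & 1.5 & 2.0 & 2.5\\ \hline\hline
$A$ & 0.997 & 0.98 & 0.79 & 0.41 & 0.14 & 0.035\\ \hline
$\partial\ell/\partial y$ & 0.48 & 0.29 & 0.17 & 0.14 & 0.16 & 0.20\\ \hline
\end{tabular}
\caption{Growth rate implied by the fitted radii, in the approximation~(\ref{est}). Analyticity with $\alpha=\bar\alpha=0.12$ requires $0.143$--$0.161$.}
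\label{tab:rate}
\end{table}

Between 1 and 2 fm, where most of the fall of the profile takes place, the fitted radii give a rate near $4\alpha/\pi$. The two numbers have different origins: the slopes come from comparing ISR and LHC data, and $\alpha$ comes from the dip region at one energy. At the nearly black center and in the far tail the two descriptions differ.

\section{Extrapolation to 13 TeV and to asymptotic energies}
\label{sec:extra}

For constant positive $\alpha,\bar\alpha$, Result~3 bounds the forward observables without any knowledge of the shape of $A_0$. Put
\[
R=\re t_{el}=\sqrt{1-A}\,\sin\alpha A,\qquad I=\im t_{el}=1-\sqrt{1-A}\,\cos\alpha A .
\]
Using $dA/d\ell=A(1-A)$ and the decrease of $x\cot x$, we find
\begin{align}
\frac{d\ln R}{d\ell}&=-\frac A2+(1-A)\,\alpha A\cot\alpha A\ \in\left[-\frac12,\ 1\right],\\
\frac1R\frac{dI}{d\ell}&=\frac A2\cot\alpha A+\alpha A(1-A)\ \in\left[\frac{\cot\alpha}2,\ \frac1{2\alpha}+\frac\alpha4\right].
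\end{align}
Between $s_0$ and $s=s_0e^y>s_0$, the increase of $\ell$ lies between $\kappa_-y$ and $\kappa_+y$ at every $b$. We integrate first over $\ell$ and then over $\vec b$. With $\sigma_0,\rho_0$ denoting the values at $s_0$, the result is
\begin{equation}
\rho_0\cot\alpha\,\big(1-e^{-\kappa_-y/2}\big)\le\frac{\sigma_{tot}(s)}{\sigma_0}-1\le
\rho_0\left(\frac1{2\alpha}+\frac\alpha4\right)\big(e^{\kappa_+y}-1\big),
\label{sig}
\end{equation}
\begin{equation}
e^{-\kappa_+y/2}\le\frac{\rho(s)\,\sigma_{tot}(s)}{\rho_0\,\sigma_0}\le e^{\kappa_+y}.
\label{rho}
\end{equation}

Table~\ref{tab:13} evaluates these bounds at 13 TeV, where $y=1.238$. The inputs are the 7 TeV values $\alpha=0.12$, $\sigma_0=99.6$ mb and $\rho_0=0.103$ of Ref.~\cite{NCC}. Since there are no $p\bar p$ data at LHC energies, three illustrative values of $\bar\alpha$ are shown.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}\hline
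$\bar\alpha$ & $\kappa_-$ -- $\kappa_+$ & $\sigma_{tot}/\sigma_0$ & $\sigma_{tot}$ [mb] & $\rho$\\ \hline\hline
0.12 & 0.143--0.161 & 1.072--1.095 & 106.8--109.1 & 0.085--0.118\\ \hline
0.16 & 0.165--0.188 & 1.083--1.113 & 107.8--110.9 & 0.082--0.120\\ \hline
0.20 & 0.186--0.214 & 1.093--1.132 & 108.8--112.7 & 0.079--0.123\\ \hline
\end{tabular}
\caption{Bounds~(\ref{sig}) and~(\ref{rho}) for $pp$ scattering at 13 TeV, rounded outward. The first row has no Odderon. Uncertainties of the inputs are not included.}
\label{tab:13}
\end{table}

TOTEM measured $\sigma_{tot}=110.5\pm2.4$ mb and $\rho=0.09\pm0.01$ at 13 TeV~\cite{TOTEM}. ATLAS found $104.7\pm1.1$ mb and $\rho=0.098\pm0.011$, and its 7 TeV cross-section is also lower than that of TOTEM~\cite{ATLAS}. It is therefore best to compare ratios of the 13 and 7 TeV cross-sections. Treating errors as independent, these are $1.13\pm0.04$ for TOTEM and $1.10\pm0.02$ for ATLAS. Both are compatible with all three rows.

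The first row uses only the four parameters of a fit at one energy. The eight-parameter interpolation of Ref.~\cite{NCC} gave 107.1 mb.

The behavior at asymptotic energies follows from Eqs.~(\ref{conf}) and~(\ref{tail}). A given level of $A$ corresponds to a fixed value of $\nu/\nu_0(b)$, so its radius obeys
\begin{equation}
\ln A_0(b)=-\epsilon y+{\rm const}+o(1),\qquad y\to\infty,
\end{equation}
where the constant depends on the level. Three cases are of interest.
\begin{itemize}
\item For the Gaussian BB tail, $b^2=\epsilon W_{dd}\,y+O(1)$. The black area grows like $\ln s$ and the edge narrows like $(\ln s)^{-1/2}$.
\item For an exponential tail, the radius grows like $\ln s$ and the width of the edge tends to a constant. The constant skin width noted in Ref.~\cite{NCC} persists asymptotically in this case.
\item For a L\'evy tail $A_0\propto b^{-2-\alpha_L}$, the black area grows like $s^{2\epsilon/(2+\alpha_L)}$. An analytic LBB model thus needs a cutoff at large $b$ to respect the Froissart bound.
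\end{itemize}

\section{Summary and conclusions}

The unitary ReBB amplitude has been extended to one that is also analytic and crossing symmetric. For given $\alpha^{pp}(s)$ and $\alpha^{p\bar p}(s)$ the extension exists and is unique, so the shadow profile at one energy determines $pp$ and $p\bar p$ scattering at all energies. The solution has the form~(\ref{rep}), which is explicit up to a term of third order in the phase parameters. For constant parameters it is a conformal map and obeys the logistic bounds~(\ref{logistic}).

With the same parametrizations of the phases, the eight parameters of Ref.~\cite{NCC} reduce to five (taking $\bar\alpha=\alpha$), and the ten of Ref.~\cite{CS} reduce to seven. Within this class of amplitudes hollowness cannot develop with energy, and an Odderon always affects the absorption.

The resulting bounds at 13 TeV agree with the measured rise of $\sigma_{tot}$ and with $\rho$. We have not tested whether the derived energy dependence describes $d\sigma/dt$ away from the reference energy with an acceptable confidence level. That requires a fit, for which Eq.~(\ref{closed}) can be used directly.

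\end{document}
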